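\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\F{\mathbb{F}}

\begin{document}

\title{Orthogonal frequency squares of Paley type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct $(1/16-o(1))n^2$ mutually orthogonal binary frequency squares
of every order $n\equiv 2\pmod 4$, and show that there are at most
$(n-2)^2+1$. This determines the order of magnitude of the maximum in the
remaining open case. The upper bound is attained for $n=2$ and $n=6$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{binary frequency rectangle} of size $m\times n$ is an $m\times n$
matrix over $\{-1,1\}$ in which every row and every column sums to zero. If
$m=n$, it is a \emph{binary frequency square} of order~$n$. Two rectangles $F$
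and $F'$ of the same size are \emph{orthogonal} if each of the four ordered
pairs of symbols occurs $mn/4$ times when they are superimposed. Since the
entries of both sum to zero, this is the same as
$$\langle F,F'\rangle=\sum_{x,y}F(x,y)F'(x,y)=0.$$
For even $m$ and $n$ we write $f(m,n)$ for the largest number of mutually
orthogonal binary frequency rectangles of size $m\times n$, and we put
$f(n)=f(n,n)$.

Orthogonal frequency squares generalise orthogonal Latin squares and come from
the design of experiments. The basic problem is to decide how many of them can
exist. Hedayat, Raghavarao and Seiden~\cite{HRS75} proved that
$f(n)\le (n-1)^2$, and a set meeting this bound is called \emph{complete}.
Federer~\cite{WF77} obtained complete sets from Hadamard matrices. His
construction applies equally to \emph{partial Hadamard matrices}, i.e.\
matrices over $\{-1,1\}$ with orthogonal rows. Let $R(n)$ be the largest number
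of rows of such a matrix with $n$ columns. After negating some columns the
first row is constant and the other rows $y_1,\ldots,y_{R(n)-1}$ have sum zero.
The matrices $y_i\otimes y_j$ then give the following bound.

\begin{theorem}[Product construction]\label{product}
If $n$ is divisible by~$4$, then $f(n)\ge (R(n)-1)^2$.
\end{theorem}

The Hadamard conjecture says that $R(n)=n$ for these orders. We shall use two
approximations to it. The first is \cite[Theorem~A]{dLL10} and rests on
\cite{dLG01, GS08}. The second is a recent result \cite[Theorem~1]{AH26}.

\begin{theorem}\label{partial}
Let $n$ be divisible by~$4$. Then
\begin{enumerate}
\item[(a)] $R(n)\ge n/2-O_\varepsilon(n^{113/132+\varepsilon})$ for every
$\varepsilon>0$,
\item[(b)] $R(n)\ge n-O(n^{3/4})$.
\end{enumerate}
\end{theorem}

Thus $f(n)=(1-o(1))n^2$ when $n$ is divisible by~$4$. The orders
$n\equiv 2\pmod 4$ behave differently. Here $R(n)=2$, and the product
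construction yields a single square. Britz, Cavenagh, Mammoliti and
Wanless~\cite{BCMW20} showed that for such $n>2$ there is no complete set and
that $f(n)\ge 17$. They also found by computer enumeration that $f(6)=17$;
see~\cite{CMW21} for further work on maximal sets. Merging symbols in
orthogonal Latin squares gives $f(n)\ge n^{1/14.8}$ for large~$n$ by a theorem
of Beth~\cite{TB83}, but this method can never produce more than $n-1$ squares.
To our knowledge no superlinear lower bound was known, and the growth of $f(n)$
for $n\equiv 2\pmod 4$ has remained an open problem. We settle its order of
magnitude by proving
$$\left(\tfrac{1}{16}-o(1)\right)n^2\le f(n)\le (n-2)^2+1.$$

In Section~\ref{sec2} we obtain the lower bound by working in the setting of
Kr\v{c}adinac, Pav\v{c}evi\'{c} and Tabak~\cite{KPT23}, who overcame the same
parity obstacle for three-dimensional Hadamard matrices. The upper bound is
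proved in Section~\ref{sec3} by a rank argument over $\F_2$. In
Section~\ref{sec4} we pass to higher dimensions and describe what remains open.

\section{The construction}\label{sec2}

Let $q\equiv 1\pmod 4$ be a prime power and let $\chi$ be the quadratic
character of $\F_q$, with $\chi(0)=0$. Note that $\chi(-1)=1$.
Paley~\cite{RP33} used $\chi$ to define matrices indexed by the projective line
$PG(1,q)=\F_q\cup\{\infty\}$. For our values of~$q$, no matrix over $\{-1,1\}$
with $q+1$ columns has three orthogonal rows. The three-dimensional matrix
of~\cite{KPT23} gets around this. It has the entry $\chi((x-y)(y-z)(z-x))$ when
$x,y,z\in\F_q$ are distinct, and the positions involving $\infty$ or equal
coordinates are filled in a cyclically symmetric way. Different kinds of
positions make non-zero contributions to the inner product of two parallel
layers, and these cancel only in the total.

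The layers do not have zero line sums, and there are only $q+1$ in each
direction. We keep the principle of cancellation, but
we use triples with sum zero as labels of the
matrices. There are $q^2$ such triples. Each matrix will have three blocks, one
for each cyclic shift of its label.

For $a,b\in\F_q$ we define a block with rows and columns indexed by $PG(1,q)$:
\begin{equation}\label{block}
G_{a,b}(x,y)=\left\{\begin{array}{ll}
1, & \mbox{if } (x,y)=(a,b) \mbox{ or } (\infty,\infty),\\
-1, & \mbox{if } (x,y)=(a,\infty) \mbox{ or } (\infty,b),\\
\chi(y-b), & \mbox{if } x=a,\ y\notin\{b,\infty\},\\
-\chi(y-b), & \mbox{if } x=\infty,\ y\notin\{b,\infty\},\\
-\chi(x-a), & \mbox{if } y=b,\ x\notin\{a,\infty\},\\
\chi(x-a), & \mbox{if } y=\infty,\ x\notin\{a,\infty\},\\
\chi((x-a)(y-b)), & \mbox{otherwise.}
\end{array}\right.
\end{equation}
It is convenient to express the block through two vectors indexed by $PG(1,q)$.
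Let $c_a(x)=\chi(x-a)$ for $x\in\F_q$ and $c_a(\infty)=0$. Let $d_a$ have the
entry $1$ at~$a$, the entry $-1$ at~$\infty$, and zeros elsewhere. Writing
$(u\otimes v)(x,y)=u(x)v(y)$, we have
\begin{equation}\label{tensor}
G_{a,b}=(c_a+d_a)\otimes c_b-(c_a-d_a)\otimes d_b.
\end{equation}
Products of this shape are familiar from Turyn's work on complementary
sequences~\cite{RT74}. We begin with the standard properties of the two
vectors.

\begin{lemma}\label{lm1}
The vectors $c_a$ and $d_a$ have complementary supports, and the entries of
each sum to zero. For all $a,a'\in\F_q$,
$$\langle c_a,c_{a'}\rangle=q\delta_{aa'}-1,\qquad
\langle d_a,d_{a'}\rangle=\delta_{aa'}+1,\qquad
\langle c_a,d_{a'}\rangle=\chi(a-a').$$
\end{lemma}

\begin{proof}
The vector $c_a$ vanishes exactly at $a$ and $\infty$, and its sum is zero
because $\sum_{x\in\F_q}\chi(x)=0$. Clearly $\langle c_a,c_a\rangle=q-1$. If
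$a\neq a'$ and $x$ runs through $\F_q\setminus\{a'\}$, the quotient
$(x-a)/(x-a')$ takes every value in $\F_q\setminus\{1\}$ once. Hence
$\langle c_a,c_{a'}\rangle=-\chi(1)=-1$. The statements about $d_a$ alone are
immediate. Finally $\langle c_a,d_{a'}\rangle=\chi(a'-a)$, and $\chi(-1)=1$.
\end{proof}

The blocks themselves are not mutually orthogonal. What matters is that the
error changes sign when the two labels are interchanged.

\begin{lemma}\label{lm2}
Every $G_{a,b}$ is a binary frequency square of order $q+1$. Put
$\alpha=\delta_{aa'}$, $\beta=\delta_{bb'}$, $s=\chi(a-a')$ and $t=\chi(b-b')$.
Then
$$\langle G_{a,b},G_{a',b'}\rangle=(q+1)^2\alpha\beta
+2(q-1)(s\beta-t\alpha)-4(s-t).$$
\end{lemma}

\begin{proof}
The entries are $\pm 1$ by~\eqref{block}. All four vectors in~\eqref{tensor}
have sum zero, so the same is true of all rows and columns. Write
$u_a=c_a+d_a$ and $v_a=c_a-d_a$. Lemma~\ref{lm1} gives
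\begin{gather*}
\langle u_a,u_{a'}\rangle=(q+1)\alpha+2s,\qquad
\langle v_a,v_{a'}\rangle=(q+1)\alpha-2s,\\
\langle u_a,v_{a'}\rangle=\langle v_a,u_{a'}\rangle=(q-1)\alpha-2.
\end{gather*}
The inner product of two tensor products is the product of the inner products
of their factors. Therefore
\begin{align*}
\langle G_{a,b},G_{a',b'}\rangle
={}&\big((q+1)\alpha+2s\big)(q\beta-1)+\big((q+1)\alpha-2s\big)(\beta+1)\\
&-2\big((q-1)\alpha-2\big)t\\
={}&(q+1)^2\alpha\beta+2s\big((q-1)\beta-2\big)-2t\big((q-1)\alpha-2\big),
\end{align*}
which is the stated formula.
\end{proof}

Now let $A=(a_1,a_2,a_3)\in\F_q^3$ satisfy $a_1+a_2+a_3=0$. We place three
blocks side by side:
\begin{equation}\label{maindef}
F_A=\big[\;G_{a_1,a_2}\;\big|\;G_{a_2,a_3}\;\big|\;G_{a_3,a_1}\;\big].
\end{equation}
The number of blocks is odd, so both sides of this rectangle are congruent to
$2$ modulo~$4$.

\begin{theorem}\label{maintm}
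For every prime power $q\equiv 1\pmod 4$, the $q^2$ matrices~\eqref{maindef}
are mutually orthogonal binary frequency rectangles of size
$(q+1)\times(3q+3)$.
\end{theorem}

\begin{proof}
They are frequency rectangles by Lemma~\ref{lm2}. Take two distinct labels $A$
and $A'$. Let $\delta_i$ be $1$ if $a_i=a_i'$ and $0$ otherwise, and put
$s_i=\chi(a_i-a_i')$, with indices read modulo~$3$. Any two coordinates of a
label determine the third, so $\delta_i\delta_{i+1}=0$ for all~$i$. Adding the
contributions of the three blocks we get
$$\langle F_A,F_{A'}\rangle
=2(q-1)\sum_{i=1}^3(s_i\delta_{i+1}-s_{i+1}\delta_i)
-4\sum_{i=1}^3(s_i-s_{i+1}).$$
The second sum telescopes to zero. Shifting the index in the first one leaves
$$\langle F_A,F_{A'}\rangle=2(q-1)\sum_{i=1}^3\delta_i\,(s_{i-1}-s_{i+1}).$$
Suppose that $\delta_i=1$. Both labels have sum zero, so
$$a_{i-1}-a_{i-1}'=-(a_{i+1}-a_{i+1}').$$
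Since $\chi(-1)=1$, it follows that $s_{i-1}=s_{i+1}$. Every term of the sum
therefore vanishes.
\end{proof}

To reach all large orders we also need rectangles with one side divisible
by~$4$. These come from a variant of Williamson's method~\cite{JW44} of
multiplying a Hadamard matrix by $q+1$.

\begin{lemma}\label{lm3}
If $q\equiv 1\pmod 4$ is a prime power and $h$ is a positive multiple of~$4$,
then $f(q+1,h)\ge q\,(R(h)-2)$.
\end{lemma}

\begin{proof}
As in the introduction, there are $R(h)-1$ mutually orthogonal vectors in
$\{-1,1\}^h$ with sum zero. Choose an even number $r\ge R(h)-2$ of them, say
$y_1,\ldots,y_r$, and put $y_{2i-1}^*=y_{2i}$ and $y_{2i}^*=-y_{2i-1}$. Then
$$\langle y_j,y_l\rangle=\langle y_j^*,y_l^*\rangle=h\delta_{jl},\qquad
\langle y_j,y_l^*\rangle+\langle y_j^*,y_l\rangle=0.$$
For $a\in\F_q$ and $1\le j\le r$ define
$$E_{a,j}=c_a\otimes y_j+d_a\otimes y_j^*.$$
By Lemma~\ref{lm1} this is a binary frequency rectangle, and
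\begin{align*}
\langle E_{a,j},E_{a',l}\rangle
={}&(q\delta_{aa'}-1)h\delta_{jl}+(\delta_{aa'}+1)h\delta_{jl}\\
&+\chi(a-a')\big(\langle y_j,y_l^*\rangle+\langle y_j^*,y_l\rangle\big)
=(q+1)h\,\delta_{aa'}\delta_{jl}.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{squares}
Let $q\equiv 1\pmod 4$ be a prime power. Then $f(3q+3)\ge q^2$, and for every
positive multiple $h$ of~$4$,
$$f(3q+3+h)\ge \min\{q,\,R(h)-2\}^2.$$
\end{theorem}

\begin{proof}
Suppose that a square is cut into rectangles, each of which carries $k$
mutually orthogonal frequency rectangles. Assembling the $i$-th members of all
these sets gives a frequency square for each $i=1,\ldots,k$. Inner products add
over the pieces, so the $k$ squares are mutually orthogonal.

A square of order $3q+3$ consists of three rectangles of size
$(q+1)\times(3q+3)$, and the first claim follows from Theorem~\ref{maintm}. A
square of order $3q+3+h$ consists of these three rectangles, three of size
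$(q+1)\times h$, three of size $h\times(q+1)$, and one of size $h\times h$. We
apply Lemma~\ref{lm3} to the second kind, its transpose to the third kind, and
Theorem~\ref{product} to the last piece. Each of the numbers $q^2$,
$q(R(h)-2)$ and $(R(h)-1)^2$ is at least $\min\{q,R(h)-2\}^2$.
\end{proof}

\begin{corollary}\label{lower}
For $n\equiv 2\pmod 4$ we have $f(n)\ge (1/16-o(1))n^2$ as $n\to\infty$.
\end{corollary}

\begin{proof}
By the prime number theorem for arithmetic progressions, we can choose a prime
$q\equiv 1\pmod 4$ with $q=(1/4+o(1))n$. Since $3q+3\equiv 2\pmod 4$, the
number $h=n-3q-3=(1/4+o(1))n$ is divisible by~$4$. Theorem~\ref{partial}(b)
gives $R(h)=(1/4+o(1))n$, and Theorem~\ref{squares} completes the proof.
\end{proof}

Only the value of the constant depends on the preprint~\cite{AH26}. With
Theorem~\ref{partial}(a) and $q=(1/5+o(1))n$, the same proof gives
$f(n)\ge(1/25-o(1))n^2$.

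\section{An upper bound}\label{sec3}

Dimension counts over $\F_2$ have been applied to orthogonal Latin squares by
Dougherty~\cite{SD94} and by Dukes and Howard~\cite{DH14}. Parity relations
between frequency squares were studied in~\cite{BCMW20, CMW21}. The argument
below is of the same kind. It uses the fact that the rows and columns give a
large self-orthogonal subspace, whose dimension is subtracted twice.

\begin{theorem}\label{upper}
If $m\equiv n\equiv 2\pmod 4$, then
$$f(m,n)\le (m-2)(n-2)+1.$$
\end{theorem}

\begin{proof}
Let $F_1,\ldots,F_k$ be mutually orthogonal binary frequency rectangles of size
$m\times n$. We work in the space $V$ of all $m\times n$ matrices over $\F_2$
with the standard dot product. Let $\varphi_i\in V$ be the indicator of the
cells where $F_i$ equals~$1$. Let $\rho_x$ and $\kappa_y$ be the indicators of
row~$x$ and column~$y$. The numbers $m$, $n$ and $mn/2$ are even, whereas
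$m/2$, $n/2$ and $mn/4$ are odd. Consequently
\begin{gather*}
\varphi_i\cdot\varphi_i=\rho_x\cdot\rho_{x'}=\kappa_y\cdot\kappa_{y'}=0,\\
\varphi_i\cdot\varphi_j=\varphi_i\cdot\rho_x=\varphi_i\cdot\kappa_y
=\rho_x\cdot\kappa_y=1
\end{gather*}
for all $i\neq j$ and all $x,x',y,y'$.

Let $W$ be spanned by the $m+n-2$ vectors $\rho_x+\rho_1$ and
$\kappa_y+\kappa_1$ with $x,y\ge 2$. An equation
$\sum_x\lambda_x\rho_x=\sum_y\mu_y\kappa_y$ forces $\lambda_x=\mu_y$ for all
$x$ and~$y$. Thus the $\rho_x$ and $\kappa_y$ satisfy only one non-trivial
linear relation, and $\dim W\ge m+n-3$. By the displayed equations, $W$ is
orthogonal to every $\varphi_i$, $\rho_x$ and $\kappa_y$. In particular
$W\subseteq W^\perp$, and the dot product induces a bilinear form on
$W^\perp/W$. The dimension of this quotient is
$$mn-2\dim W\le mn-2(m+n-3)=(m-2)(n-2)+2.$$

The $k+2$ vectors $\varphi_1,\ldots,\varphi_k,\rho_1,\kappa_1$ lie in
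$W^\perp$. Their Gram matrix is $J+I$, where $J$ is the all-ones matrix. Every
vector in the kernel of $J+I$ is constant, so the rank is at least $k+1$. The
same Gram matrix is obtained from the images of the vectors in $W^\perp/W$,
and hence $k+1\le (m-2)(n-2)+2$.
\end{proof}

\section{Concluding remarks}\label{sec4}

Theorems~\ref{product} and~\ref{partial} and Corollary~\ref{lower} show that
$f(n)=\Theta(n^2)$ over all even orders. The new squares are explicit when
$n=3q+3$. For example, Theorem~\ref{squares} gives $f(18)\ge 25$,
$f(30)\ge 81$, $f(42)\ge 169$ and $f(54)\ge 289$. Theorem~\ref{upper} is sharp
for $n=2$ and $n=6$, and it gives a proof of $f(6)\le 17$ that needs no
computer.

The result extends to higher dimensions. A \emph{binary frequency hypercube} of
dimension~$e$ and order~$n$ is an array $\{1,\ldots,n\}^e\to\{-1,1\}$ with all
line sums equal to zero. These arrays lie in a real vector space of dimension
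$(n-1)^e$, so at most that many have pairwise inner product zero. Conversely,
suppose we have $k$ mutually orthogonal hypercubes of dimension~$e$ and order
$n\equiv 2\pmod 4$. Write $n=(q+1)+h$ with a prime $q\equiv 1\pmod 4$ and
$q=(1/2+o(1))n$. In the proof of Lemma~\ref{lm3} we may take $2\lfloor
k/2\rfloor$ of the hypercubes as the $y_j$. This fills the first $q+1$ layers
in a new direction. We fill the other $h$ layers with tensor products of the
hypercubes and the zero-sum rows of a partial Hadamard matrix. We obtain
$2\lfloor k/2\rfloor\min\{q,R(h)-1\}$ mutually orthogonal hypercubes of
dimension $e+1$. For $n$ divisible by~$4$, tensor products alone suffice. By
induction, the maximum number is $\Theta(n^e)$ for each fixed $e\ge 2$ and all
even~$n$.

We have not determined the constant. For $n\equiv 2\pmod 4$ our bounds on
$f(n)/n^2$ are asymptotically $1/16$ and~$1$, and the lower one improves to
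$1/9$ when $n/3-1$ is a prime power. We do not know whether $f(n)/n^2$ tends
to~$1$, or whether $f(n)=(n-2)^2+1$ for any such $n>6$. The first undecided
order is $n=10$, for which the bounds known to us are $17\le f(10)\le 65$.

\end{document}
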